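\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\NZF}{\mathbf{NZF}}
\newcommand{\IZFR}{\mathbf{IZF}_R}
\newcommand{\AFA}{\mathbf{AFA}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\Pq}{\mathcal{P}_q}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ii}{\mathsf{i}}

\title{The Strength of Anti-Foundation\\ in Set Theories with Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

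\begin{document}

\maketitle

\begin{abstract}
\noindent We show that Anti-Foundation can have greater consistency
strength than Foundation in a set theory with Full Separation and
Replacement. Let $\NZF$ be intuitionistic Zermelo--Fraenkel set theory
with Replacement instead of Collection, and with Powerset weakened to
Subset Collection and Negative Powerset. Its consistency is provable in
a small fragment of $\ZFC$. When Set Induction is exchanged for
Anti-Foundation, the theory becomes equiconsistent with $\ZF$, and it
proves the consistency of $\NZF$. With full Powerset, we prove that the
anti-founded version of Myhill's $\IZFR$ has the consistency strength
and the $\Pi^0_2$ theorems of $\ZF$, and that $\IZFR$ itself cannot
construct a final coalgebra for the powerclass functor.
\end{abstract}

\section{Introduction}

\begin{quote}
{\it \dots in constructive contexts the antifoundation axiom comes as
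proof-theoretically ``inexpensive'' if compared with set induction.}
\begin{flushright} -- Crosilla, notes to \cite{crosilla} \end{flushright}
\end{quote}

Since the work of Forti and Honsell \cite{fortihonsell} and Aczel
\cite{aczel}, the Anti-Foundation Axiom $\AFA$ has been regarded as a
safe addition to set theory. Its model, the final coalgebra of the
powerclass functor, can be built inside the well-founded universe.
Constructive work has supported this view. Lindstr\"om \cite{lindstrom}
and Rathjen \cite{rathjen03} interpreted $\AFA$ in predicative type
theory. Van den Berg and De Marchi \cite{bergdemarchi} proved that the
final coalgebra exists in every Heyting pretopos with a natural number
object and a class of small maps, even without a Collection axiom.
There is a known exception: $\AFA$ adds strength to Kripke--Platek set
theory without Foundation \cite{rathjen01}. That theory, however, has
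only bounded Separation. With Full Separation and Replacement, the
largest bisimulation on a graph is a set and well-founded graphs can be
collapsed, so one would expect $\AFA$ to cost nothing.

This paper shows that it can cost the full strength of $\ZF$. We
consider the intuitionistic theory $\NZF$, which has Full Separation,
Replacement, Subset Collection, Set Induction and the Negative Powerset
axiom of Gambino \cite{gambino,rathjen12}. We prove its consistency from
the existence of $V_{\omega_1}$. On the other hand, if Set Induction is
exchanged for $\AFA$, then the theory interprets $\ZF$. In particular,
\emph{the anti-founded theory proves the consistency of the well-founded
one} (Theorem~\ref{thm:main}). So no relative consistency proof for
$\AFA$ is possible here, by Aczel's method or by any other.

The result bears on an old problem. Intuitionistic Zermelo--Fraenkel set
theory can be axiomatised with Replacement, giving Myhill's $\IZFR$
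\cite{myhill}, or with Collection. Friedman \cite{friedman73} proved
that the second version is equiconsistent with $\ZF$. Friedman and
\v{S}\v{c}edrov \cite{friedmanscedrov} proved that the two versions
differ, and they also state that $\IZFR$ has fewer provably recursive
functions, a result we do not use. Whether $\IZFR$ is equiconsistent
with $\ZF$ has remained open. Powell \cite{powell} interpreted $\ZF$ in
it with the help of his axiom of Double Complement (see also
\cite{jeonhanson}), and Carneiro \cite{carneiro} has recently answered a
related question for type theory with excluded middle. We settle the
anti-founded version of the problem: with $\AFA$ in place of Set
Induction, Replacement gives the consistency strength and all the
$\Pi^0_2$ theorems of $\ZF$. We do not settle the well-founded version.
We do show that Aczel's construction cannot reduce one to the other,
because it cannot be carried out in $\IZFR$.

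The idea behind the lower bound is the following. A negative translation
replaces equality by a weaker relation, namely bisimilarity up to double
negation. A witness which is unique in the translated sense is then no
longer unique, and this is why Friedman's proof calls on Collection.
Replacement would do if each equivalence class had a canonical member.
There is a canonical \emph{graph} attached to each class, obtained by
sheafification, but that graph need not be well-founded. Anti-Foundation
turns it into a set all the same.

For the upper bound, we combine the realizability interpretation of set
theory \cite{mccarty} with modified realizability \cite{vanoosten}. Each
set of the model has a countable shape, much as in Lubarsky's model of
{\bf CZF} with Full Separation \cite{lubarsky}, but may have many members
of the same shape. Negative Powerset adds members without adding shapes.
Replacement holds because a realizer of uniqueness can be used to move a
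witness onto a shape chosen in advance.

Section~\ref{sec:rep} fixes the theories and constructs the canonical
representatives. The two bounds are proved in
Section~\ref{sec:strength}. In Section~\ref{sec:final} we draw the
consequences for final coalgebras: the theorem of \cite{bergdemarchi}
fails if the category is not assumed to have quotients, even in the
presence of Powerset.

\section{Canonical representatives for bisimilar sets}
\label{sec:rep}

Our theories are formulated in first-order logic with equality and one
relation symbol $\in$. The logic is intuitionistic, except for $\ZF$,
$\ZFC$ and their fragments. The basic theory $\B$ consists of
Extensionality, Pairing, Union and the following axioms, in which $\phi$
is an arbitrary formula with parameters:
\begin{description}
\item[(Infinity)] $\exists w\,(\emptyset\in w\land\forall x\in w\;
  x\cup\{x\}\in w)$
\item[(Full Separation)] $\exists b\,\forall x\,(x\in b\leftrightarrow
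  x\in a\land\phi)$
\item[(Replacement)] $\forall x\in a\,\exists!y\,\phi\to
  \exists b\,\forall x\in a\,\exists y\in b\,\phi$
\end{description}
It proves that products exist and that $\omega$ satisfies induction and
recursion for all formulas. Hence every set belongs to a least
transitive set. We shall add some of the following:
\begin{description}
\item[(Powerset)] $\exists b\,\forall x\,(x\subseteq a\to x\in b)$
\item[(Negative Powerset)] $\exists b\,\forall x\,\bigl(x\subseteq a\land
  \forall u\in a\,(\neg\neg\,u\in x\to u\in x)\to x\in b\bigr)$
\item[(Subset Collection)] $\exists c\,\forall u\,\bigl(\forall x\in a\,
  \exists y\in b\,\phi\to{}$\\
  \hspace*{6em}$\exists d\in c\,(\forall x\in a\,\exists y\in d\,
  \phi\land\forall y\in d\,\exists x\in a\,\phi)\bigr)$
\item[(Set Induction)] $\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))
  \to\forall x\,\phi(x)$
\item[(AFA)] Every graph has a unique decoration.
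\end{description}
A \emph{graph} is a set $G$ with a relation $\rhd$ on it, and a
\emph{decoration} is a function $d$ on $G$ such that
$d(\sigma)=\{d(\tau)\mid\sigma\rhd\tau\}$ for all $\sigma\in G$.

\begin{definition}
The theory $\IZFR^-$ is $\B$ with Powerset. Its subtheory $\NZF^-$ is
$\B$ with Subset Collection and Negative Powerset. The theories $\IZFR$
and $\NZF$ are obtained from these by adding Set Induction, and $\ZF^-$
is $\IZFR^-$ with classical logic.
\end{definition}

In order to treat consistency and $\Pi^0_2$ theorems together, we use a
relative form of double negation, as in \cite{friedman78}. Fix a formula
$q$, possibly with parameters, and put
\[\Diamond\phi\;:\equiv\;(\phi\to q)\to q.\]
A formula $\phi$ is \emph{stable} if $\Diamond\phi\to\phi$. The formulas
$q$ and $\Diamond\phi$ are stable, and $q$ implies every stable formula.
Stable formulas are closed under conjunction, universal quantification,
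and implication from an arbitrary formula. When proving a stable
conclusion we may drop $\Diamond$ from a hypothesis, and we do so without
comment.

A subset $\sigma$ of $a$ is \emph{stable} if $u\in\sigma$ is stable for
all $u\in a$. Equality between stable subsets of $a$ is stable, by
Extensionality. For the rest of this section we work in $\B+\AFA$ and
assume:
\begin{description}
\item[(P$_q$)] The stable subsets of any set $a$ form a set $\Pq(a)$.
\end{description}
For $q=\bot$ this is Negative Powerset, and Powerset implies it for
every $q$.

\begin{definition}
A \emph{$\Diamond$-bisimulation} is a set $R$ of pairs such that, for all
$(x,y)\in R$,
\[\forall u\in x\;\Diamond\exists v\in y\;(u,v)\in R
\quad\text{and}\quad
\forall v\in y\;\Diamond\exists u\in x\;(u,v)\in R.\]
We write $x\sim y$ if some $\Diamond$-bisimulation contains $(x,y)$, and
$x\eps y$ for $\Diamond\exists v\in y\;x\sim v$.
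\end{definition}

\begin{lemma}\label{lem:bisim}
The relation $\sim$ is a stable equivalence relation, $\eps$ respects it
in both arguments, and
\begin{equation}\label{eq:ext}
x\sim y\;\leftrightarrow\;
\forall u\in x\,(u\eps y)\land\forall v\in y\,(v\eps x).
\end{equation}
\end{lemma}

\begin{proof}
The identity on a transitive set is a $\Diamond$-bisimulation, and so are
converses and composites of $\Diamond$-bisimulations. Hence $\sim$ is an
equivalence relation. Write $\beta(x,y)$ for the right-hand side of
\eqref{eq:ext}. It is stable, and it clearly follows from $x\sim y$.

For the converse, take a transitive set $t$ containing $x$ and $y$, and
let $R=\{(u,v)\in t\times t\mid\beta(u,v)\}$. Every pair in $t\times t$
related by $\sim$ lies in $R$, so $R$ is a $\Diamond$-bisimulation. Thus
$\beta(x,y)$ implies $x\sim y$. The claim about $\eps$ follows from
transitivity and \eqref{eq:ext}.
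\end{proof}

The next result contains the only use of Anti-Foundation in the lower
bound.

\begin{proposition}\label{prop:sharp}
There is a definable operation $x\mapsto x^\sharp$ such that
$x^\sharp\sim x$, and $x\sim y$ implies $x^\sharp=y^\sharp$.
\end{proposition}

\begin{proof}
Let $t$ be a transitive set. For $x\in t$, the set
$[x]_t=\{u\in t\mid u\sim x\}$ is a stable subset of $t$. Define a graph
by
\begin{align*}
G_t&=\{\sigma\in\Pq(t)\mid\Diamond\exists u\in t\;\sigma=[u]_t\},\\
\sigma\rhd\tau&\;\leftrightarrow\;\Diamond\exists u\in t\,\exists v\in u\,
  (\sigma=[u]_t\land\tau=[v]_t),
\end{align*}
and let $d_t$ be its decoration. For $u\in t$ and $\tau\in G_t$ we have
\begin{equation}\label{eq:edge}
[u]_t\rhd\tau\;\leftrightarrow\;\Diamond\exists v\in u\;\tau=[v]_t.
\end{equation}
The implication from right to left is immediate. For the other, suppose
$[u]_t=[u']_t$, $v'\in u'$ and $\tau=[v']_t$. Then $u\sim u'$, so
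$\Diamond\exists v\in u\;v\sim v'$, and any such $v$ has $[v]_t=\tau$.

By \eqref{eq:edge}, the set $\{(u,d_t([u]_t))\mid u\in t\}$ is a
$\Diamond$-bisimulation. Therefore $d_t([x]_t)\sim x$ for all $x\in t$.

We now show that $d_t([x]_t)$ does not depend on $t$. Let $t\subseteq t'$
be transitive sets, and for $\sigma\in G_t$ put
\[h(\sigma)=\{w\in t'\mid\Diamond\exists u\in\sigma\;u\sim w\}.\]
This is a stable subset of $t'$, and $h([u]_t)=[u]_{t'}$ for $u\in t$.
It follows that $h$ maps $G_t$ to $G_{t'}$, and that $\sigma\rhd\tau$
implies $h(\sigma)\rhd h(\tau)$.

Conversely, suppose $h(\sigma)\rhd\rho$ in $G_{t'}$, and let
$\tau=\rho\cap t$, a stable subset of $t$. We claim that
\[\tau\in G_t\;\land\;\sigma\rhd\tau\;\land\;h(\tau)=\rho.\]
The claim is stable. We may therefore assume that $\sigma=[u]_t$ with
$u\in t$ and, by \eqref{eq:edge} for $t'$, that $\rho=[v]_{t'}$ with
$v\in u$. But then $\tau=[v]_t$, and the claim holds.

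So $h$ maps the successors of $\sigma$ onto those of $h(\sigma)$. This
makes $d_{t'}\circ h$ a decoration of $G_t$, and by uniqueness it equals
$d_t$. In particular, $d_t([x]_t)=d_{t'}([x]_{t'})$ for $x\in t$. Since
the union of two transitive sets is transitive, we can define $x^\sharp$
as the common value of $d_t([x]_t)$ for all transitive $t$ containing
$x$. If $x\sim y$ and $t$ contains both, then $[x]_t=[y]_t$, whence
$x^\sharp=y^\sharp$.
\end{proof}

\section{Consistency strength theorems}
\label{sec:strength}

We first use the canonical representatives to interpret $\ZF$ in
$\NZF^-+\AFA$. Next, we build a model of $\NZF$ out of sets of countable
rank. The main theorem then follows by comparing the two results.

\subsection{An interpretation of classical set theory}

For a formula $\phi$ which has no variables in common with $q$, define
$\phi^q$ as follows. Replace $\in$, $=$ and $\bot$ by $\eps$, $\sim$ and
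$q$, and put $\Diamond$ in front of every disjunction and every
existential quantifier.

\begin{theorem}\label{thm:lower}
If $\ZF^-$ proves $\phi$, then $\B+\AFA+{\bf (P_{\mathit q})}$ proves
$\phi^q$.
\end{theorem}

\begin{proof}
Each $\phi^q$ is stable and, by Lemma~\ref{lem:bisim}, respects $\sim$ in
its free variables. So the translation is sound for classical logic with
equality, by the usual argument for the G\"odel--Gentzen translation.
For the same reasons, $(\forall x\in a\,\phi)^q$ is equivalent to
$\forall x\in a\,\phi^q$, and $(\exists x\in a\,\phi)^q$ to
$\Diamond\exists x\in a\,\phi^q$. It remains to check the axioms.

Extensionality follows from \eqref{eq:ext}. Pairing, Union and Infinity
are witnessed by $\{x,y\}$, $\bigcup a$ and $\omega$. For Separation, the
set $b=\{u\in a\mid\phi^q(u)\}$ satisfies
$z\eps b\leftrightarrow z\eps a\land\phi^q(z)$.

Powerset is witnessed by $\Pq(a)$. Indeed, if $(y\subseteq a)^q$, then
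$\{u\in a\mid u\eps y\}$ is a stable subset of $a$, and it is equivalent
to $y$ by \eqref{eq:ext}.

Finally, assume $(\forall x\in a\,\exists!y\,\phi)^q$. This means that,
for $x\in a$, we have $\Diamond\exists y\,\phi^q(x,y)$, and any two
witnesses $y$ are related by $\sim$. Use Full Separation to form
\[a'=\{x\in a\mid\exists y\,\phi^q(x,y)\}.\]
By Proposition~\ref{prop:sharp}, for each $x\in a'$ there is exactly one
$z$ such that $z=y^\sharp$ for some $y$ with $\phi^q(x,y)$. This $z$
satisfies $\phi^q(x,z)$, since $y^\sharp\sim y$. Replacement gives a set
$b$ containing all these $z$. Every $x\in a$ satisfies
$\Diamond(x\in a')$, and hence $\Diamond\exists z\in b\,\phi^q(x,z)$, as
required.
\end{proof}

\begin{corollary}\label{cor:lower}
\leavevmode
\begin{enumerate}
\item Both $\NZF^-+\AFA$ and $\IZFR^-+\AFA$ interpret $\ZF$ and are
  equiconsistent with it.
\item Every $\Pi^0_1$ theorem of $\ZF$ is provable in $\NZF^-+\AFA$.
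\item Every $\Pi^0_2$ theorem of $\ZF$ is provable in $\IZFR^-+\AFA$.
\end{enumerate}
\end{corollary}

\begin{proof}
In $\ZF^-$, the well-founded sets form a model of $\ZF$ with the same
natural numbers. So Theorem~\ref{thm:lower}, with $q=\bot$, gives the
interpretations. Conversely, both theories are contained in $\ZF^-+\AFA$,
which is consistent relative to $\ZF$ \cite{aczel}.

For the other statements, we need to see how arithmetic is translated.
First, $n\sim m$ is equivalent to $\Diamond(n=m)$ for $n,m\in\omega$. One
direction holds by stability, and we prove the other by strong induction
on $n$, for all $m$. If $m\leq n$, there is nothing to prove or the
induction hypothesis applies to $m$. If $n<m$ and $n\sim m$, then
$n\eps n$, that is, $\Diamond\exists i<n\;i\sim n$. The induction
hypothesis gives $\Diamond\bot$, and so $\Diamond(n=m)$.

By induction, $\omega$ is also the least inductive set in the sense of
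the translation. Ordered pairs are ordered pairs in that sense too.
Hence the graph of a primitive recursive function $f$ is, in the
translation, a function on the natural numbers satisfying the defining
equations of $f$. It follows that the translation of
$\forall n\,\exists m\;f(n,m)=0$ is equivalent to
\[\forall n\in\omega\;\Diamond\exists m\in\omega\;f(n,m)=0.\]
For (2), take $q=\bot$ and $f$ independent of $m$, and use that equality
on $\omega$ is decidable. For (3), fix $n$ and let $q$ be
$\exists m\in\omega\,f(n,m)=0$. We obtain $\Diamond q$, and therefore $q$.
\end{proof}

\subsection{A model for Set Induction}

Here we work classically, in Zermelo set theory with Choice and the
assumption that the cumulative hierarchy exists up to $V_{\omega_1}$.
This is a small part of $\ZFC$, as it holds in $V_{\omega_1+\omega}$.

Let $\pr{m,n}$ be a recursive pairing bijection with $\pr{0,0}=0$. Write
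$e\cdot n$ for Kleene application, with the partial recursive functions
numbered so that $0\cdot n=0$ for all $n$. Application associates to the
left, and a statement $e\cdot n\in X$ includes the assertion that
$e\cdot n$ is defined. As usual, $\lambda n.\,t$ is an index provided by
the s-m-n theorem.

\begin{definition}
\emph{Shapes} are defined inductively: a shape is a function $T$ from a
set of positive integers to shapes. A \emph{name} $a$ consists of a shape
$|a|$ and a set of pairs $(n,c)$, where $n\in\dom|a|$ and $c$ is a name
with $|c|=|a|(n)$. We write $(n,c)\in a$ for membership in this set. The
\emph{full name} $T^\dagger$ has shape $T$ and contains all pairs $(n,c)$
with $n\in\dom T$ and $|c|=T(n)$.
\end{definition}

Because $\omega_1$ is regular, an induction on $T$ shows that $T$ and the
set of all names of shape $T$ belong to $V_{\omega_1}$. So the shapes and
the names form sets. Every shape is the shape of some name.

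To a formula $\phi$ with shapes as parameters we assign a set
$P(\phi)\subseteq\omega$ of \emph{potential realizers}. If the parameters
are names, then $P(\phi)$ is computed from their shapes, and we also
assign a subset $A(\phi)\subseteq P(\phi)$ of \emph{actual realizers}.
Bounded quantifiers are treated as primitive. The clauses are as follows,
where the last column gives the condition for an element of $P$ to be in
$A$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{4.6cm}|p{4.6cm}}
 & $e$ is potential if & and it is actual if \\ \hline
$\bot$ & $e=0$ & never \\
$\phi\land\psi$ & $e=\pr{r,s}$, $r\in P(\phi)$, $s\in P(\psi)$
  & $r\in A(\phi)$ and $s\in A(\psi)$ \\
$\phi_1\lor\phi_2$ & $e=0$, or $e=\pr{k,r}$ with $k\in\{1,2\}$ and
  $r\in P(\phi_k)$ & $e=\pr{k,r}$ with $k\in\{1,2\}$ and
  $r\in A(\phi_k)$ \\
$\phi\to\psi$ & $e\cdot r\in P(\psi)$ for all $r\in P(\phi)$
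  & $e\cdot r\in A(\psi)$ for all $r\in A(\phi)$ \\
$\forall x\,\phi$ & $e\in P(\phi(T))$ for all shapes $T$
  & $e\in A(\phi(c))$ for all names $c$ \\
$\exists x\,\phi$ & $e\in P(\phi(T))$ for some shape $T$
  & $e\in A(\phi(c))$ for some name $c$ \\
$\forall x\in a\,\phi$ & $e\cdot n\in P(\phi(|a|(n)))$ for all
  $n\in\dom|a|$ & $e\cdot n\in A(\phi(c))$ for all $(n,c)\in a$ \\
$\exists x\in a\,\phi$ & $e=0$, or $e=\pr{n,r}$ with $n\in\dom|a|$ and
  $r\in P(\phi(|a|(n)))$ & $e=\pr{n,r}$ with $r\in A(\phi(c))$ for some
  $(n,c)\in a$
\end{tabular}
\end{center}
For atomic formulas, we read $a\in b$ as $\exists y\in b\,(a=y)$, and
$a=b$ as $\forall x\in a\,(x\in b)\land\forall y\in b\,(y\in a)$. This is
a recursion on the ranks of the shapes.

By induction, $0$ belongs to every $P(\phi)$. It is never an actual
realizer of a disjunction or of a bounded existential formula, since
their actual realizers have a positive first component. A formula is
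\emph{valid} if one number is an actual realizer for all assignments of
names to its free variables. That number is then a potential realizer for
all assignments of shapes.

\begin{lemma}\label{lem:logic}
Validity is closed under intuitionistic logic with equality, and the
bounded quantifiers are validly equivalent to their usual definitions.
\end{lemma}

\begin{proof}
The usual realizers for intuitionistic logic work for $P$ and $A$ at the
same time, with one addition: the program for disjunction elimination
returns $0$ when its argument is $0$. The number $0$ also realizes
$\bot\to\phi$.

Reflexivity of equality is realized by a number $\ii$ with
$\ii=\pr{\lambda n.\pr{n,\ii},\lambda n.\pr{n,\ii}}$. Symmetry is
realized by the involution which sends $s=\pr{e,f}$ to
$\overline s=\pr{f,e}$. For transitivity, the recursion theorem gives a
function $\tau$ with
\[\tau(\pr{e,f},\pr{e',f'})=
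\pr{\lambda n.\,\kappa(e\cdot n,e'),\;\lambda n.\,\kappa(f'\cdot n,f)}.\]
Here $\kappa(0,g)=0$, and for $\pr{m,r}\neq0$ the value
$\kappa(\pr{m,r},g)$ is $0$ if $g\cdot m=0$, and $\pr{k,\tau(r,s)}$ if
$g\cdot m=\pr{k,s}\neq0$. The correctness of $\ii$ and $\tau$ follows by
induction on shapes, first for $P$ and then for $A$. The functions $\tau$
and $\kappa$ also realize the congruence laws for $\in$. By induction on
$\phi$, we obtain realizers $\sigma_\phi$ of
$y=y'\to(\phi(y)\to\phi(y'))$.

A realizer $e$ of $\forall x\,(x\in a\to\phi)$ gives the realizer
$\lambda n.\,e\cdot\pr{n,\ii}$ of $\forall x\in a\,\phi$. Conversely, a
realizer $e$ of the latter gives the function which sends $0$ to $0$ and
any other $\pr{n,r}$ to $\sigma_\phi\cdot\overline r\cdot(e\cdot n)$.
For $\exists x\in a\,\phi$, send $0$ to $0$ and any other $\pr{n,s}$ to
$\pr{\pr{n,\ii},s}$. In the opposite direction, send $\pr{0,s}$ to $0$
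and any other $\pr{\pr{n,r},s}$ to $\pr{n,\sigma_\phi\cdot r\cdot s}$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every axiom of $\NZF$ is valid. Hence Zermelo set theory with Choice and
the existence of $V_{\omega_1}$ proves that $\NZF$ is consistent.
\end{theorem}

The proof for Replacement depends on a way of changing the shape of a
name. For a name $b$ and a shape $T$, define a name $b\res T$ of shape
$T$ by recursion on $T$. Its members are the pairs
\[(m,\,d\res T(m))\qquad\text{with }(m,d)\in b\text{ and }m\in\dom T.\]

\begin{lemma}\label{lem:reshape}
If $s\in A(a=b)$ and $s\in P(|a|=T)$, then $s\in A(a=b\res T)$.
\end{lemma}

\begin{proof}
We argue by induction on $T$. Let $s=\pr{e,f}$. It is a potential
realizer of $a=b\res T$ by hypothesis.

Take $(n,c)\in a$. Since $s\in A(a=b)$, we have $e\cdot n=\pr{m,r}\neq0$,
with $r\in A(c=d)$ for some $(m,d)\in b$. Since $s\in P(|a|=T)$ and
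$e\cdot n$ is not $0$, we also have $m\in\dom T$ and $r\in P(|c|=T(m))$.
By the induction hypothesis, $r\in A(c=d\res T(m))$. So
$e\cdot n\in A(c\in b\res T)$.

Now take a member $(m,d\res T(m))$ of $b\res T$, with $(m,d)\in b$. Then
$f\cdot m=\pr{n,r}\neq0$, with $r\in A(d=c)$ for some $(n,c)\in a$. The
second hypothesis gives $r\in P(T(m)=|a|(n))$, and $|a|(n)=|c|$. The
induction hypothesis applies to $\overline r$ and yields
$r\in A(d\res T(m)=c)$. So $f\cdot m\in A(d\res T(m)\in a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The second statement follows from the first by Lemma~\ref{lem:logic},
because $A(\bot)$ is empty. We go through the axioms. In view of
Separation, it is enough to find supersets for Pairing and Union.

Extensionality is built into the clause for equality. For the pair of
$a$ and $b$, take the full name of the shape $1\mapsto|a|$,
$2\mapsto|b|$, with realizer $\pr{\pr{1,\ii},\pr{2,\ii}}$. For the union
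of $a$, take the full name of the shape $\pr{n,m}\mapsto|a|(n)(m)$, with
realizer $\lambda n.\lambda m.\pr{\pr{n,m},\ii}$.

For Infinity, let $\hat n$ have the members $(j+1,\hat\jmath)$ for $j<n$,
and let $\hat\omega$ have all the members $(j+1,\hat\jmath)$. Their
shapes have just these indices. The index $1$ of $\hat\omega$ carries an
empty set. From the index $n+1$ one computes the index $n+2$ and a
realizer of $\widehat{n+1}=\hat n\cup\{\hat n\}$, which only compares
indices with $n+1$ and uses $\ii$.

For Full Separation, let $|b|$ send $\pr{n,r}$ to $|a|(n)$ whenever
$n\in\dom|a|$ and $r\in P(\phi(|a|(n)))$. The members of $b$ are the
$(\pr{n,r},c)$ with $(n,c)\in a$ and $r\in A(\phi(c))$. Then
$\lambda\pr{n,r}.\pr{\pr{n,\ii},r}$ realizes
$\forall x\in b\,(x\in a\land\phi)$, and
$\lambda n.\lambda r.\pr{\pr{n,r},\ii}$ realizes
$\forall x\in a\,(\phi\to x\in b)$.

For Set Induction, choose $y$ with
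$y\cdot e\simeq e\cdot(\lambda n.\,y\cdot e)$. If $e$ is a potential
realizer of the hypothesis, then $y\cdot e\in P(\phi(T))$ for all $T$, by
induction on $T$. If $e$ is actual, the same induction gives
$y\cdot e\in A(\phi(c))$ for all names $c$.

\smallskip\noindent\emph{Negative Powerset.} Given $a$, let $b$ be the
full name of the shape $1\mapsto|a|$. Suppose that $e$ is a potential
realizer of $\forall u\in x\,(u\in a)$ and $f$ is one of
$\forall u\in a\,(\neg\neg\,u\in x\to u\in x)$. Put
\[s=\pr{e,\;\lambda n.\,f\cdot n\cdot0}.\]
Since $0$ potentially realizes everything, $s\in P(|x|=|a|)$, and so
$\pr{1,s}\in P(x\in b)$.

Suppose now that $e$ and $f$ are actual. Let $c$ be the name of shape
$|a|$ whose members are those $(n,u)\in a$ for which $A(u\in x)$ is not
empty. We check that $s\in A(x=c)$. If $(m,w)\in x$, then
$e\cdot m=\pr{n,r}$ with $r\in A(w=u)$ for some $(n,u)\in a$. Then
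$\pr{m,\overline r}\in A(u\in x)$, so $(n,u)\in c$ and
$e\cdot m\in A(w\in c)$. If $(n,u)\in c$, then $A(\neg\,u\in x)$ is
empty, so $0\in A(\neg\neg\,u\in x)$ and
$f\cdot n\cdot0\in A(u\in x)$. As $(1,c)\in b$, we conclude that
$\pr{1,s}\in A(x\in b)$.

\smallskip\noindent\emph{Subset Collection.} Given $a$, $b$ and a number
$e$, define a shape $D_e$ as follows. Its domain consists of those
$n\in\dom|a|$ for which $e\cdot n$ is defined and has the form $\pr{m,r}$
with $m\in\dom|b|$, and then $D_e(n)=|b|(m)$. Let $c$ be the full name of
the shape $e+1\mapsto D_e$. From $e$ compute an index $g$ with
$g\cdot n=0$ if $e\cdot n=0$, and $g\cdot n=\pr{n,r}$ if
$e\cdot n=\pr{m,r}\neq0$.

If $e$ is a potential realizer of $\forall x\in a\,\exists y\in b\,\phi$,
then $g$ is a potential realizer of both
$\forall x\in a\,\exists y\in d\,\phi$ and
$\forall y\in d\,\exists x\in a\,\phi$, for $d$ of shape $D_e$. If $e$ is
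actual, give $d$ the members $(n,y)$ for which there is an $x$ with
\[(n,x)\in a,\qquad e\cdot n=\pr{m,r},\qquad(m,y)\in b,\qquad
r\in A(\phi(x,y,u)).\]
Then $g$ is an actual realizer of both formulas, and $(e+1,d)\in c$. So
$\lambda e.\pr{e+1,\pr{g,g}}$ realizes the axiom.

\smallskip\noindent\emph{Replacement.} Let $e$ be a potential realizer of
\[\forall x\in a\,\bigl(\exists y\,\phi(x,y)\land
\forall y\,\forall y'\,(\phi(x,y)\land\phi(x,y')\to y=y')\bigr).\]
For $n\in\dom|a|$, write $e\cdot n=\pr{r_n,u_n}$ and
$s_n=u_n\cdot\pr{r_n,r_n}$. By countable choice, pick shapes $T_n$ with
$r_n\in P(\phi(|a|(n),T_n))$. Let $b$ be the full name of the shape
$n\mapsto T_n$. We claim that
\[g=\lambda n.\pr{n,\;\sigma_\phi\cdot s_n\cdot r_n},\]
which is computed from $e$, realizes
$\forall x\in a\,\exists y\in b\,\phi(x,y)$. It is a potential realizer
because $s_n\in P(T_n=T_n)$.

Suppose that $e$ is actual, and take $(n,x)\in a$. There is a name $y$
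with $r_n\in A(\phi(x,y))$, although its shape need not be $T_n$. Using
$u_n$ as an actual realizer, at the pair $y,y$, we get $s_n\in A(y=y)$.
Using it as a potential realizer, at the pair of shapes $|y|,T_n$, we get
$s_n\in P(|y|=T_n)$. Lemma~\ref{lem:reshape} now gives
$s_n\in A(y=y\res T_n)$, and hence
\[\sigma_\phi\cdot s_n\cdot r_n\in A(\phi(x,\,y\res T_n)).\]
Since $b$ is full, $(n,y\res T_n)\in b$. This proves that $g$ is actual.
\end{proof}

\subsection{Comparing the two theories}

\begin{theorem}\label{thm:main}
The theory $\NZF^-+\AFA$ proves the consistency of $\NZF$. If $\ZF$ is
consistent, then $\NZF^-+\AFA$ is not interpretable in $\NZF$, and $\ZF$
does not prove that it is consistent relative to $\NZF$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, the consistency of $\NZF$ is provable in
$\ZFC$. Being arithmetical, it is provable in $\ZF$, by relativising to
the constructible universe. It is a $\Pi^0_1$ sentence, so the first
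statement follows from Corollary~\ref{cor:lower}(2).

A relative consistency proof in $\ZF$ would show, by
Corollary~\ref{cor:lower}(1), that $\ZF$ proves its own consistency. An
interpretation would yield an interpretation of $\ZF$ in $\NZF$. Take a
finite fragment $F$ of $\ZF$ which contains elementary arithmetic and
proves the consistency of $\NZF$. Only finitely many derivations are
needed to interpret $F$, so $F$ would prove its own consistency. Both
conclusions contradict G\"odel's second incompleteness theorem.
\end{proof}

\begin{remark}
In the proof of Theorem~\ref{thm:lower}, Collection can be applied to
$a'$ in place of Proposition~\ref{prop:sharp}. This is Friedman's
argument \cite{friedman73}. Thus, for the purposes of consistency
strength over $\NZF^-$, Anti-Foundation does the same work as Collection.
Subset Collection plays no part in either lower bound.
\end{remark}

\section{The final $\Ps$-coalgebra in categories of classes}
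\label{sec:final}

The definable classes and class functions of a theory extending $\B$ form
a Heyting category with finite disjoint sums and a natural number object.
Call a map \emph{small} if its fibres are sets. These maps satisfy the
axioms {\bf (S1)}--{\bf (S5)}, {\bf (P1)}, {\bf (I)} and {\bf (R)} of
\cite{bergdemarchi}, where {\bf (S4)} is read for surjections. The
powerclass $\Ps(C)$ is the class of subsets of $C$, and the membership
relation provides the universal small map. The hypothesis of
\cite{bergdemarchi} which is missing is that equivalence relations have
quotients. We shall see that it cannot be dropped.

\begin{definition}
A theory \emph{has a final coalgebra} if there are a definable class $C$
and a definable function $E\colon C\to\Ps(C)$ for which it proves the
following: $E$ is a bijection, and for every graph $(G,\rhd)$ there is a
unique function $d\colon G\to C$ with
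$E(d(\sigma))=\{d(\tau)\mid\sigma\rhd\tau\}$ for all $\sigma\in G$.
\end{definition}

An indexed final $\Ps$-coalgebra has these properties. The first is
Lambek's lemma, and the second is finality in the slice over the class of
all graphs. The next lemma is the argument of Rieger \cite{rieger}, in
the form given in \cite[Section~4]{bergdemarchi}.

\begin{lemma}\label{lem:rieger}
If a theory extending $\B$ has a final coalgebra $(C,E)$, then $C$, with
membership defined by $x\in E(y)$, satisfies $\B+\AFA$. It also satisfies
Powerset, or Negative Powerset, if the theory does.
\end{lemma}

\begin{proof}
Extensionality is the injectivity of $E$. For each set existence axiom of
$\B$, the required collection of elements of $C$ is a set, by the same
axiom together with Replacement, and we apply $E^{-1}$ to it. In the case
of Infinity, this set is obtained by recursion on $\omega$. The subsets
of $a$ in the sense of $C$ are the $E^{-1}(x)$ with $x\subseteq E(a)$,
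and the stable ones correspond to stable $x$. They form a set by
Replacement. Lastly, a graph in the sense of $C$ determines a graph on
the set of its nodes. Its decorations in $C$ correspond bijectively to
the functions $d$ in the definition above.
\end{proof}

\begin{theorem}\label{thm:final}
If $\ZF$ is consistent, then neither $\NZF$ nor $\IZFR$ has a final
coalgebra.
\end{theorem}

A final coalgebra for $\NZF$ would also be one for $\IZFR$, so only the
latter needs to be considered. (For $\NZF$ the statement also follows
from Lemma~\ref{lem:rieger} and the two bounds above.) Before giving the
proof, we describe a Kripke model of $\IZFR$ with two nodes $0<1$. Kripke
models were used to separate Replacement from Collection in
\cite{friedmanscedrov,goodman}, and ours is a simple model of that kind.

Let $N$ be a countable transitive set, which is the structure at node
$1$. By recursion on $b\in N$, put
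\[D_b=\Bigl\{(X,b)\Bigm|X\subseteq\bigcup_{c\in b}D_c\Bigr\},
\qquad D=\bigcup_{b\in N}D_b.\]
The domain at node $0$ is $D$, and the members of $(X,b)$ there are the
elements of $X$. The transition map sends $(X,b)$ to $b$, and equality is
the identity at each node. Since $N$ is countable, $D$ belongs to
$V_{\omega_1}$.

\begin{lemma}\label{lem:kripke}
Any finite set of axioms of $\IZFR$ is forced at node $0$, provided that
$N$ satisfies a large enough finite part of $\ZFC$.
\end{lemma}

\begin{proof}
At node $1$, forcing is truth in $N$. At node $0$, Extensionality holds
because an element is determined by its two components. Set Induction
holds by induction on the second component. Infinity is witnessed by the
elements $\hat n=(\{\hat m\mid m<n\},n)$ and
$(\{\hat n\mid n\in\omega\},\omega)$. For Separation from $(X,b)$, take
\[\bigl(\{x\in X\mid0\Vdash\phi(x)\},\;
\{c\in b\mid N\models\phi(c)\}\bigr).\]
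For Pairing, Union, Powerset and Replacement, let $b'$ be the set which
the axiom provides in $N$, and take $(\bigcup_{c\in b'}D_c,\,b')$. In the
case of Replacement, a witness at node $0$ is sent to a witness in $N$.
That witness is unique, so it lies in $b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
Suppose that $\IZFR$ has a final coalgebra $(C,E)$. By
Lemma~\ref{lem:rieger} and Theorem~\ref{thm:lower}, it proves that
$\phi^q$ holds in $C$, for each theorem $\phi$ of $\ZF^-$ and every $q$.
Any proposition $p$ can serve as $q$, since $C$ has an element which is
inhabited exactly when $p$ holds. We apply this to a finite part $\theta$
of $\ZF^-$ which proves the basic facts about ordinals and functions, and
the existence of $V_{\omega_1}$.

Work in $\ZFC$. By reflection and Lemma~\ref{lem:kripke}, choose $N$ so
that the Kripke model satisfies the finitely many axioms of $\IZFR$ used
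above. Let $q$ say that $(\emptyset,\{\emptyset\})$ is inhabited. This is
forced at node $1$ but not at node $0$. Consequently, all translated
formulas are forced at $1$, and $0\Vdash\Diamond\psi$ if and only if
$0\Vdash\psi$. For translated formulas, forcing at $0$ therefore obeys
the classical truth conditions. Let $W$ be the set of elements of $D$
forced at $0$ to lie in $C$, modulo $\sim$, with $\eps$ as membership.
Then $W$ is a classical model of $\theta$.

Every subset of the extension of an element of $W$ is again an extension.
To see this, let $x$ represent an element of $W$, and let $E(x)=(X,b)$ at
node $0$. The $W$-members of $x$ are the classes of the elements of $X$.
For any $X'\subseteq X$, the pair $(X',b)$ lies in $D$ and is forced to
be a subset of $C$. Hence it is $E(y)$ for some $y$, and the $W$-members
of $y$ are the classes of the elements of $X'$.

It follows that the ordinals of $W$ are well-ordered, and that $W$
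computes power sets and countability correctly. By induction, its levels
$V_\alpha$ are isomorphic to the true ones for all $\alpha\leq\omega_1$.
So $W$ has at least as many elements as $V_{\omega_1}$. But $W$ is a
quotient of a subset of $D$, and $D\in V_{\omega_1}$. This is a
contradiction in $\ZFC$, so $\ZF$ is inconsistent.
\end{proof}

The same results show how much quotients contribute when they are
present. Consider a Heyting pretopos with a natural number object and a
class of small maps which also satisfies the axioms {\bf (M)} and
{\bf (P2)} of \cite{bergdemarchi}. The final coalgebra constructed there
satisfies Replacement and $\AFA$, and these two axioms give it Full
Separation and Powerset. By Theorem~\ref{thm:lower}, the category then
contains a model of classical $\ZF$. Neither the Collection axiom
{\bf (C)} nor Boolean logic is required.

We end with the question that our methods leave open. The model of
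Theorem~\ref{thm:upper} does not extend to Powerset: arbitrary subsets
need uncountably many shapes, while a shape has only countably many
indices. The model of Lemma~\ref{lem:kripke} does satisfy Powerset, but it
takes Replacement from $N$, and so gives no bound on consistency
strength. By Corollary~\ref{cor:lower}, the problem of the strength of
$\IZFR$ is now equivalent to asking whether Anti-Foundation is consistent
relative to $\IZFR$. Theorem~\ref{thm:final} shows that a positive answer
cannot come from a final coalgebra, and Theorem~\ref{thm:main} shows that
it must use more of Powerset than $\NZF$ provides.

\end{document}
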